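\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\cR{\mathcal{R}}
\def\e{\varepsilon}
\def\p{\partial}

\begin{document}

\title[Lipschitz rigidity by a first variation]{Rigidity of Lipschitz maps to the sphere by a first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lee and Tam proved that a $1$-Lipschitz map of non-zero degree from a closed spin manifold to the unit sphere is a distance isometry, provided the metric of the domain is a uniform limit of smooth metrics with scalar curvature at least that of the sphere. We give a short proof which needs no geometric flow, no Dirac operator with rough coefficients and no theory of quasiregular maps. Llarull's estimate, applied to perturbations of the map, shows that the map is weakly harmonic, and Liouville's theorem for harmonic functions then shows that it is an isometry. In dimensions at least three the proof also covers area non-increasing maps.
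\end{abstract}

\maketitle

\section{Introduction}

A lower bound on scalar curvature limits how large a manifold can be in comparison with a round sphere; see \cite{Gromov} for a survey. The basic result of this kind is due to Llarull. Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$, $(\bS^n,h)$ is the unit sphere in $\R^{n+1}$, and $\cR$ denotes scalar curvature.

\begin{thm}[\cite{Llarull}]\label{t-Llarull}
Suppose $M$ is spin and $g$ is a smooth metric with $\cR(g)\ge n(n-1)$. Then every smooth $1$-Lipschitz map $(M,g)\to\bS^n$ of non-zero degree is an isometry.
\end{thm}

Gromov \cite[Section 4.5]{Gromov} asked whether the map needs to be smooth. For even $n$, Cecchini-Hanke-Schick \cite{CHS} showed that it does not, and they allowed $W^{1,p}$ metrics, $p>n$, with a distributional curvature bound. They develop index theory for Dirac operators twisted by Lipschitz bundles and combine it with the theory of quasiregular maps. In odd dimensions, Dirac operator proofs were later given by B\"ar \cite{Baer} for smooth metrics and by Cecchini-Hanke-Schick-Sch\"onlinner \cite{CHSS} for Sobolev metrics. All of these use the Levi-Civita connection of the metric, which is not available if the metric is only continuous.

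A continuous metric $g$ still has a distance $d_g$, the infimum of the lengths of smooth curves, so it makes sense to say that a map is $1$-Lipschitz. Curvature bounds are understood as follows.

\begin{defn}\label{d-scalar}
For a continuous metric $g_0$ on $M$, the inequality $\cR(g_0)\ge\sigma_0$ means that $g_0$ is a uniform limit of smooth metrics $g_i$ with $\cR(g_i)\ge\sigma_0$.
\end{defn}

Our purpose is to give a simple proof of the main theorem of Lee-Tam \cite{LeeTam}.

\begin{thm}[\cite{LeeTam}]\label{t-main}
Suppose $M$ is spin and $g_0$ is a continuous metric with $\cR(g_0)\ge n(n-1)$ as in Definition \ref{d-scalar}. Then every $1$-Lipschitz map $f:(M,d_{g_0})\to(\bS^n,d_h)$ of non-zero degree is a distance isometry.
\end{thm}

The only earlier proof we know in this generality is the original one. It smooths $g_0$ by the Ricci-DeTurck flow and $f$ by a harmonic map heat flow coupled to it, and then invokes Theorem \ref{t-Llarull}. This requires existence and derivative estimates for both flows from rough data, and a tensor maximum principle to control the Lipschitz constant sharply.

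The difficulty is to exclude folds. As pointed out in \cite{CHS}, the map $(x_0,x')\mapsto(-|x_0|,x')$ of $\bS^n$ is $1$-Lipschitz and its differential is an isometry almost everywhere. In \cite{CHS} folds are excluded by reading off the orientation of $df$ from a spinor. We use instead the fact that a fold is not harmonic. Llarull's estimate holds for all maps $F$ of non-zero degree, whether $1$-Lipschitz or not, and it implies
\begin{equation}\label{e-idea}
\int_M\big(n-|dF|^2\big)\le C\,\big\|\,n-|dF|^2\,\big\|_{L^n}^2 .
\end{equation}
This inequality contains no spinor and no derivative of the metric, so it survives uniform limits. For a variation $F_t$ of $f$, the right side is $O(t^2)$. Hence $f$ is a critical point of the energy. Its blow-ups are then harmonic and Lipschitz on $\R^n$, so they are linear, and the theorem follows. Apart from the index theorem and the Lichnerowicz formula for smooth data, which already underlie Theorem \ref{t-Llarull}, the main tools are the Sobolev-Poincar\'e inequality, Liouville's theorem and invariance of domain.

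Several ingredients come from earlier work. Lemma \ref{l-Llarull} below is Llarull's argument, including his treatment of odd dimensions, combined with Kato's inequality; compare \cite{HirschZhang,Chow}. Hirsch-Zhang \cite{HirschZhang} used Poincar\'e and Sobolev inequalities to control the length of the spinor in their work on stability. Cecchini-Hirsch-Zeidler \cite{CHZ} derived Lipschitz rigidity from estimates for smooth maps, in a boundary problem with a fixed smooth metric. Harmonicity is a classical route to the rigidity of maps with isometric differential \cite{Reshetnyak,FJM,KMS}; there it is deduced from the Piola identity and a hypothesis on orientation. What appears to be new here is to obtain harmonicity from the scalar curvature bound by varying the map.

The same proof treats area non-increasing maps, a case left open in \cite{LeeTam}. For Sobolev metrics, see \cite{CHS,CHSS}.

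\begin{cor}\label{c-area}
If $n\ge3$, then Theorem \ref{t-main} remains true for every Lipschitz map $f$ of non-zero degree such that $\Lambda^2df$ has operator norm at most $1$ almost everywhere.
\end{cor}

Section \ref{s-ineq} proves a slightly more flexible form of \eqref{e-idea}. Section \ref{s-harmonic} contains the blow-up argument, in which curvature plays no role. The two are combined in Section \ref{s-proof}.

\section{An integral inequality for maps of non-zero degree}\label{s-ineq}

We begin with notation. Let $g$ be a continuous metric on $M$. In coordinates centered at a point $p$ with $g_{ij}(0)=\delta_{ij}$, the continuity of $g$ gives
\begin{equation}\label{e-chart}
\frac{d_g(x,y)}{|x-y|}\to1\qquad\text{as }x,y\to0,\ x\ne y.
\end{equation}
We regard a Lipschitz map $F:M\to\bS^n$ as an $\R^{n+1}$-valued function. It is differentiable almost everywhere. Let $\mu_1,\dots,\mu_n\ge0$ be the singular values of $dF$ with respect to $g$. By \eqref{e-chart} and the corresponding Euclidean fact, all $\mu_i$ are at most $1$ almost everywhere if and only if $F$ does not increase the lengths of curves, that is, if and only if $F$ is $1$-Lipschitz. Put
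\[
a_g(F)=\frac1{n-1}\sum_{i\ne j}\mu_i\mu_j ,
\]
where the sum is over ordered pairs. Since $2\mu_i\mu_j\le\mu_i^2+\mu_j^2$, we have
\begin{equation}\label{e-ae}
a_g(F)\le\sum_i\mu_i^2=|dF|_g^2 .
\end{equation}

\begin{thm}\label{t-ineq}
Let $(M,g_0)$ be as in Theorem \ref{t-main}. There is a constant $C=C(M,g_0)$ with the following property. If $F:M\to\bS^n$ is a Lipschitz map of non-zero degree, and $W\in L^\infty(M)$ satisfies $W\le n-a_{g_0}(F)$ almost everywhere, then
\begin{equation}\label{e-ineq}
\int_MW\le C\,\|W\|_{L^n}^2 .
\end{equation}
Here the integral and the norm are taken with respect to $g_0$.
\end{thm}

No sign is imposed on $W$, and $C$ does not depend on $F$. The spin condition enters only through the following lemma, in which the metric and the map are smooth.

\begin{lma}\label{l-Llarull}
Suppose $M$ is spin, $g$ is a smooth metric, and $F:M\to\bS^n$ is a smooth map of non-zero degree. For Lipschitz functions $u$ on $M$ let
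\[
Q(u)=\int_M4|du|^2+\big(\cR(g)-(n-1)a_g(F)\big)u^2 .
\]
Then $\lambda:=\inf\{Q(u):\int_Mu^2=1\}\le0$.
\end{lma}

\begin{proof}
Let $X$ be a closed Riemannian spin manifold of even dimension $m$ and let $\Phi:X\to\bS^m$ be a smooth map of non-zero degree. Let $E=E^+\oplus E^-$ be the spinor bundle of $\bS^m$, and let $D$ be the Dirac operator of $X$ twisted by $\Phi^*E$. Up to sign, $\mathrm{ch}(E^+)-\mathrm{ch}(E^-)$ is the Euler class of $\bS^m$. So by the Atiyah-Singer theorem \cite[Theorem III.13.10]{LM}, the indices of the Dirac operators twisted by $\Phi^*E^+$ and $\Phi^*E^-$ differ by
\[
\int_X\hat A(X)\,\Phi^*\big(\mathrm{ch}(E^+)-\mathrm{ch}(E^-)\big)=\pm2\deg\Phi\ne0 .
\]
Hence there is a smooth section $\psi\not\equiv0$ with $D\psi=0$. The Lichnerowicz formula \cite[Theorem II.8.17]{LM} states that, for any orthonormal basis $e_1,\dots,e_m$,
\[
D^2=\nabla^*\nabla+\frac14\cR_X+\frac12\sum_{i\ne j}e_ie_j\otimes R^E\big(d\Phi(e_i),d\Phi(e_j)\big).
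\]
For orthonormal $\xi,\eta$, the curvature $R^E(\xi,\eta)$ is Clifford multiplication by $\pm\frac12\xi\eta$. Thus for arbitrary $\xi,\eta$ its operator norm is $\frac12|\xi\wedge\eta|\le\frac12|\xi||\eta|$. Suppose $b$ is a continuous function on $X$ such that each tangent space has an orthonormal basis with
\[
\sum_{i\ne j}|d\Phi(e_i)|\,|d\Phi(e_j)|\le b .
\]
Then the last term of the Lichnerowicz formula has norm at most $b/4$. The function $v=|\psi|$ is Lipschitz, and $|dv|\le|\nabla\psi|$ almost everywhere by Kato's inequality. Integrating $\langle D^2\psi,\psi\rangle=0$, we obtain
\begin{equation}\label{e-v}
\int_X4|dv|^2+(\cR_X-b)v^2\le0,\qquad v\not\equiv0 .
\end{equation}

If $n$ is even, take $X=M$, $\Phi=F$, and at each point a basis with $|dF(e_i)|=\mu_i$. Then $b=(n-1)a_g(F)$ is allowed, and \eqref{e-v} says that $Q(v)\le0$.

If $n$ is odd, fix $y_0\in\bS^n$ and a smooth function $\chi:[0,2\pi]\to[0,\pi]$ which vanishes near $0$ and $2\pi$, equals $\pi$ near $\pi$, and is non-decreasing on $[0,\pi]$. Define $\sigma:\bS^n\times(\R/2\pi\mathbb Z)\to\bS^{n+1}$ by
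\[
\sigma(y,\theta)=
\begin{cases}
(y\sin\chi(\theta),\ \cos\chi(\theta)),&0\le\theta\le\pi,\\
(y_0\sin\chi(\theta),\ \cos\chi(\theta)),&\pi\le\theta\le2\pi.
\end{cases}
\]
This map is smooth and is $1$-Lipschitz in $y$. Its degree is $\pm1$, since almost every point has exactly one preimage. For $r>0$ take $X=M\times(\R/2\pi r\mathbb Z)$ with the metric $g+ds^2$, so that $\cR_X=\cR(g)$, and let $\Phi(x,s)=\sigma(F(x),s/r)$. With $e_1,\dots,e_n$ as before,
\[
|d\Phi(e_i)|\le\mu_i,\qquad|d\Phi(\p_s)|\le r^{-1}\max|\chi'| .
\]
So $b=(n-1)a_g(F)+C_1/r$ is allowed, with $C_1$ independent of $r$. Dropping the term $4|\p_sv|^2$ from \eqref{e-v} gives
\[
\lambda\int_Xv^2\le\int_0^{2\pi r}Q\big(v(\cdot,s)\big)\,ds\le\frac{C_1}r\int_Xv^2 .
\]
Hence $\lambda\le C_1/r$ for every $r$, and so $\lambda\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ineq}]
We first prove the statement for smooth $F$, with $g_0$ replaced by any smooth metric $g$ such that $\frac12g_0\le g\le2g_0$ and $\cR(g)\ge n(n-1)$. The Sobolev-Poincar\'e inequality \cite[Chapter 2]{Hebey} says that a Lipschitz function $w$ on $(M,g)$ with mean value $\bar w$ satisfies
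\[
\|w-\bar w\|_{L^{n/(n-1)}}\le S\,\|dw\|_{L^1}.
\]
We may take $S$ independent of $g$, because these metrics are uniformly equivalent and $\|w-\bar w\|_{L^q}\le2\|w-c\|_{L^q}$ for every constant $c$ and every $q\ge1$.

Let $V$ be the volume of $(M,g)$ and let $u$ be Lipschitz with $\int_Mu^2=V$. Taking $w=u^2$ and using the inequalities of H\"older and Young, we get
\[
\begin{split}
\int_MW(1-u^2)&\le2SV^{1/2}\,\|W\|_{L^n}\|du\|_{L^2}\\
&\le\frac4{n-1}\int_M|du|^2+\frac{(n-1)S^2V}4\,\|W\|_{L^n}^2 .
\end{split}
\]
Add $\int_MWu^2$ to both sides. Since $(n-1)W\le\cR(g)-(n-1)a_g(F)$, this gives
\[
\int_MW\le\frac{Q(u)}{n-1}+C\,\|W\|_{L^n}^2 ,
\]
where $C$ depends only on $(M,g_0)$. By Lemma \ref{l-Llarull}, taking the infimum over $u$ proves \eqref{e-ineq} in this case.

In general, let $g_i\to g_0$ be as in Definition \ref{d-scalar}. Mollify $F$ as an $\R^{n+1}$-valued function and divide the result by its length. This yields smooth maps $F_i:M\to\bS^n$ such that $F_i\to F$ uniformly, $dF_i$ is uniformly bounded, and $dF_i\to dF$ almost everywhere. In particular $\deg F_i=\deg F$ for large $i$. Put
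\[
W_i=W+a_{g_0}(F)-a_{g_i}(F_i)\le n-a_{g_i}(F_i).
\]
For large $i$ the first case applies to $(g_i,F_i,W_i)$. The functions $W_i$ are uniformly bounded. They converge to $W$ almost everywhere, because singular values depend continuously on the linear map and on the metric. Now \eqref{e-ineq} follows by dominated convergence.
\end{proof}

\section{Harmonic maps from a continuous metric}\label{s-harmonic}

Let $g$ be a continuous metric. For a Lipschitz function $w$ and a bounded function $\rho$, we write $\Delta_gw=\rho$ if
\begin{equation}\label{e-weak}
\int g^{ij}\,\p_iw\,\p_j\phi\,\sqrt{\det g}\,dx=-\int\rho\,\phi\,\sqrt{\det g}\,dx
\end{equation}
for all smooth $\phi$ with compact support in a chart. For vector-valued functions this is read componentwise.

\begin{thm}\label{t-harmonic}
Let $g$ be a continuous metric on $M$. If $f:(M,d_g)\to(\bS^n,d_h)$ is $1$-Lipschitz and $\Delta_gf=-nf$, then $f$ is a distance isometry.
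\end{thm}

We first prove this at small scales.

\begin{lma}\label{l-blowup}
Let $g$ and $f$ be as in Theorem \ref{t-harmonic}. For each $\e\in(0,1)$ there is $\delta>0$ such that
\[
|f(x)-f(y)|\ge(1-\e)\,d_g(x,y)\qquad\text{whenever }d_g(x,y)<\delta .
\]
\end{lma}

\begin{proof}
Otherwise, by compactness, the inequality fails for some $\e$ along pairs $x_k\ne y_k$ which converge to a common point $p$. Work in coordinates centered at $p$ with $g_{ij}(0)=\delta_{ij}$. Write $y_k=x_k+r_k\xi_k$ with $r_k>0$ and $|\xi_k|=1$, and define
\[
(g_k)_{ij}(z)=g_{ij}(x_k+r_kz),\qquad f_k(z)=f(x_k+r_kz),\qquad v_k=\frac{f_k-f_k(0)}{r_k}.
\]
On each ball of $\R^n$ these are defined for large $k$, the metrics $g_k$ converge uniformly to the Euclidean metric, and $v_k$ has Lipschitz constant at most $1+o(1)$ by \eqref{e-chart}. Also $v_k(0)=0$. Along a subsequence, $\xi_k\to\xi$ and $v_k$ converges locally uniformly to a $1$-Lipschitz map $v:\R^n\to\R^{n+1}$ with $v(0)=0$.

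Because $|f_k|=1$, we have
\[
|v_k|^2=2r_k^{-2}\big(1-\langle f_k,f_k(0)\rangle\big).
\]
So both $v_k$ and $|v_k|^2$ are affine functions of $f_k$, and the rescaled equation $\Delta_{g_k}f_k=-nr_k^2f_k$ gives
\[
\Delta_{g_k}v_k=-nr_kf_k,\qquad\Delta_{g_k}|v_k|^2=2n\langle f_k,f_k(0)\rangle .
\]
The right sides converge locally uniformly to $0$ and $2n$. The gradients of $v_k$ and $|v_k|^2$ are locally uniformly bounded, so they converge weakly in $L^2_{loc}$ to those of $v$ and $|v|^2$. We can therefore pass to the limit in \eqref{e-weak}, and find that
\[
\Delta v=0,\qquad\Delta|v|^2=2n\qquad\text{on }\R^n .
\]
By the first equation $v$ is smooth, and its first derivatives are bounded harmonic functions. By Liouville's theorem, $v$ is linear. The second equation now reads $|dv|^2=n$. The $n$ singular values of $v$ are at most $1$, so they all equal $1$. Thus
\[
\frac{|f(y_k)-f(x_k)|}{r_k}=|v_k(\xi_k)|\to|v(\xi)|=1 .
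\]
Since $d_g(x_k,y_k)/r_k\to1$ by \eqref{e-chart}, this contradicts the choice of $x_k$ and $y_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-harmonic}]
By Lemma \ref{l-blowup}, $f$ is locally injective, so it is a local homeomorphism by invariance of domain. As $M$ is compact, $f$ is a covering map. As $M$ is connected and $\bS^n$ is simply connected, $f$ is a homeomorphism.

Let $x,y\in M$ and $\e\in(0,1)$, and take $\delta$ from Lemma \ref{l-blowup}. Since $f^{-1}$ is uniformly continuous, a minimizing arc from $f(x)$ to $f(y)$ can be subdivided by points $f(p_0),\dots,f(p_N)$, with $p_0=x$ and $p_N=y$, so that $d_g(p_{j-1},p_j)<\delta$ for all $j$. Then
\[
(1-\e)\,d_g(x,y)\le\sum_{j=1}^N|f(p_j)-f(p_{j-1})|\le d_h(f(x),f(y))\le d_g(x,y).
\]
Letting $\e\to0$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-proof}

All norms and integrals below refer to $g_0$, and we write $a=a_{g_0}$.

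\begin{proof}[Proof of Theorem \ref{t-main}]
Since $f$ is $1$-Lipschitz, \eqref{e-ae} gives $a(f)\le|df|^2\le n$ almost everywhere. For $0<t<1$ we may therefore apply Theorem \ref{t-ineq} with $F=f$ and $W=t(n-a(f))$. Dividing by $t$, we get
\begin{equation}\label{e-first}
0\le\int_M(n-a(f))\le Ct\,\|n-a(f)\|_{L^n}^2 .
\end{equation}
Letting $t\to0$ shows that $a(f)=n$, and hence $|df|^2=n$, almost everywhere.

Now let $\phi:M\to\R^{n+1}$ be smooth. For small $|t|$, the Lipschitz map
\[
F_t=\frac{f+t\phi}{|f+t\phi|}:M\to\bS^n
\]
is homotopic to $f$, so it has non-zero degree. The differential of $y\mapsto y/|y|$ has operator norm $1/|y|$. Together with \eqref{e-ae}, this gives
\[
W_t:=n-\frac{|df+t\,d\phi|^2}{|f+t\phi|^2}\le n-|dF_t|^2\le n-a(F_t).
\]
Since $|f|=1$ and $|df|^2=n$, we have
\[
W_t=2t\big(n\langle f,\phi\rangle-\langle df,d\phi\rangle\big)+O(t^2)\qquad\text{in }L^\infty(M).
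\]
In particular $\|W_t\|_{L^n}^2=O(t^2)$, and Theorem \ref{t-ineq} applied to $F_t$ and $W_t$ yields
\[
2t\int_M\big(n\langle f,\phi\rangle-\langle df,d\phi\rangle\big)\le O(t^2).
\]
As $t$ may have either sign, the integral vanishes. Since $\phi$ was arbitrary, $\Delta_{g_0}f=-nf$. By Theorem \ref{t-harmonic}, $f$ is a distance isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-area}]
The hypothesis says that $\mu_i\mu_j\le1$ almost everywhere for all $i\ne j$. Hence $a(f)\le n$, which is all that \eqref{e-first} requires. So $a(f)=n$ almost everywhere, which means that $\mu_i\mu_j=1$ for all $i\ne j$. For $n\ge3$ this forces every $\mu_i$ to equal $1$. Thus $f$ is $1$-Lipschitz, and Theorem \ref{t-main} applies.
\end{proof}

\begin{rem}
The flow argument of \cite{LeeTam} uses only the statement of Theorem \ref{t-Llarull}, so it can be combined directly with non-spin versions of that theorem such as \cite{WWXZ}. The present argument does not use the equality case of Theorem \ref{t-Llarull}, but it needs the inequality in the integral form of Lemma \ref{l-Llarull}. It applies to any oriented $M$ for which the conclusion of that lemma holds.
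\end{rem}

\end{document}
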